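# Non-singular AdS stars with arbitrarily strong axion fields, with and without a self-interacting complex scalar

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static, spherically symmetric stars with a negative cosmological constant and massless axions that vary over the spheres of symmetry. We show that two axions never support such a star, and that three must form a hedgehog. With three axions we prove that non-singular, asymptotically anti-de Sitter stars exist for every axion amplitude and every central pressure. The result covers a general class of causal equations of state, including the MIT bag. It also holds with a complex scalar of any positive mass, any repulsive quartic coupling and any central amplitude. For stars without the complex scalar we prove an explicit lower bound on the radial pulsation frequencies that does not depend on the axion amplitude. In particular, bag stars with $p_c\le3\mathcal B$ are radially stable for every amplitude when $40\pi G\mathcal B<|\Lambda|$.

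## I. Introduction

Compact stars allow strong gravity, dense matter and light scalar fields to be studied in one system. Sokoliuk, Baransky and Sahoo [1] proposed such a model in anti-de Sitter (AdS) space. It has a Tolman–Kuchowicz interior, a barotropic or MIT bag fluid, two axions $\psi_1=\lambda\theta$ and $\psi_2=\lambda\varphi$, and optionally a complex scalar.

That construction does not settle whether non-singular stars of this kind exist. The field $\lambda\theta$ has $\Box(\lambda\theta)=\lambda\cot\theta/r^2\neq0$, and the tangential pressure in [1] contains a term proportional to $\lambda^2/r^2$. An extra force is added to the Tolman–Oppenheimer–Volkoff (TOV) equation. The complex scalar is obtained numerically, with its self-interaction set to zero. Here we solve the full coupled system.

### A. Axions with angular gradients

Axions linear in the coordinates of a flat horizon give exact AdS black branes [2,3]. On a sphere, Bahamonde [4] showed that a single field $q\theta+\Psi(r)$ is generically incompatible with spherical symmetry. He used a triplet of fixed modulus instead, which is not smooth at the centre. The hedgehog ansatz for a triplet is familiar from global monopoles [5]. The same cancellation of angular dependence underlies $\ell$-boson stars [6], which have also been computed in AdS [7].

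### B. The role of the negative Λ term

In AdS a static field can be supported by its boundary value, as in the scalar multipoles of [8]. The rigorous constructions of scalar-field solutions known to us [9,10] perturb a vacuum metric, so they require weak fields. Strong-field AdS boson stars [11] and asymptotically flat fermion–boson stars [12] have been found numerically.

Our existence theorems have no smallness assumption. They use shooting, as earlier proofs did for Einstein–Yang–Mills solitons [13] and mini-boson stars [14]. Our stability argument extends Chandrasekhar's variational principle [15], given with a $\Lambda$ term in [16], to the coupled pulsations of fluid and axions.

### C. Organisation of the article

Section II determines the possible axion fields and derives the field equations and the basic estimates. Section III proves existence and stability without the complex scalar. Section IV proves existence with it. Section V collects the results and their limits.

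## II. Einstein field equations for axion stars

We set $8\pi G=1$ and take the AdS radius $l$ as the unit of length, so $\Lambda=-3$. The action is

$$
S=\int\!\sqrt{-g}\,\Big[\tfrac12(\mathcal R+6)-\tfrac12\sum_{I=1}^{\mathcal N}(\partial\psi_I)^2-\tfrac12|\partial\Phi|^2-U\Big]d^4x+S_{\rm fluid},\qquad U=\tfrac12\mu^2|\Phi|^2+\tfrac14\chi|\Phi|^4, \tag{1}
$$

with $\mu>0$ and $\chi\ge0$. The metric is

$$
g=-V(s)^2dt^2+ds^2+r(s)^2d\Omega^2. \tag{2}
$$

A prime denotes $d/ds$. We write

$$h=r'/r,\qquad v=V'/V,\qquad P=r^2V,\qquad N=r'^2.$$

### A. Axion fields

Let $n=(\sin\theta\cos\varphi,\sin\theta\sin\varphi,\cos\theta)$.

**Theorem 1.** *Let (2) solve the Einstein equations, and let the matter other than the axions have a spherically symmetric stress tensor.*

*(a) If $\mathcal N\le2$, the axions are independent of the angles. This holds locally, and also for time-dependent axions with an arbitrary potential.*

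*(b) If $\mathcal N=3$ and the axions are free, static and regular at the centre, then $\psi=\psi_0+f(s)\,On$, with $\psi_0\in\mathbb R^3$ and $O\in O(3)$ constant.*

*Proof.* Let $\gamma=\sum_I d\psi_I\otimes d\psi_I$ and let $W$ be the axion potential. The axions contribute $\gamma+Wg$ to the Ricci tensor, so this tensor is spherically symmetric. Since $\gamma$ is degenerate, $W$ is one of its eigenvalues, and is therefore constant along each sphere. Hence $\gamma$ restricts to $k\,d\Omega^2$ on each sphere, with $k\ge0$ constant.

If $k>0$, then $\psi$ is an isometric immersion of a round sphere into flat $\mathbb R^{\mathcal N}$. For $\mathcal N=1$ the rank forbids this, and for $\mathcal N=2$ the Theorema Egregium does. This proves (a).

For $\mathcal N=3$ we use Liebmann's theorem: a closed connected surface of constant Gauss curvature immersed in $\mathbb R^3$ is a round sphere. It gives $\psi=\psi_0+\sqrt k\,On$ on a chosen sphere. Each spherical-harmonic coefficient of $\psi$ solves $(P\psi_{\ell m}')'=\ell(\ell+1)V\psi_{\ell m}$. Multiplying by $\psi_{\ell m}$ and integrating shows that a regular solution vanishing on one sphere vanishes identically. Thus the regular solutions with a given $\ell$ are proportional, and those with $\ell=0$ are constant. This proves (b). ∎

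Part (a) rules out the axions of [1] for every choice of metric potentials. From now on

$$
\mathcal N=3,\qquad \psi_I=f(s)\,n_I,\qquad \Phi=\phi(s)e^{i\omega t}. \tag{3}
$$

The boundary value $\lambda=f(\infty)$ measures the angular gradient of the axions. We call it the *axion amplitude*.

### B. Field equations

Let $\rho$ and $p$ be the density and pressure of the fluid, and put $p_\Phi=\frac12\phi'^2+\frac12\omega^2\phi^2/V^2-U$. The total density and principal pressures are

$$
\begin{aligned}
\rho_{\rm tot}&=\rho+\tfrac12f'^2+f^2/r^2+p_\Phi+2U,\\
p_r&=p+\tfrac12f'^2-f^2/r^2+p_\Phi,\\
p_t&=p-\tfrac12f'^2+p_\Phi-\phi'^2 .
\end{aligned} \tag{4}
$$

The Einstein and scalar equations are

$$
(Pv)'=P\big[3+\tfrac12(\rho+3p)+\omega^2\phi^2/V^2-U\big], \tag{5}
$$

$$
(Ph)'=V(1-f^2)+P\big[3-\tfrac12(\rho-p)-U\big], \tag{6}
$$

$$
(Pf')'=2Vf, \tag{7}
$$

$$
(P\phi')'=PQ\phi,\qquad Q=\mu^2+\chi\phi^2-\omega^2/V^2. \tag{8}
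$$

The remaining Einstein equation is a constraint, preserved by the Bianchi identity:

$$
h^2+2hv=r^{-2}+3+p_r. \tag{9}
$$

Equations (6) and (9) give

$$
(r'/V)'=-\frac{r(\rho_{\rm tot}+p_r)}{2V},\qquad (rN)'=r'\,(1+3r^2-r^2\rho_{\rm tot}). \tag{10}
$$

At the centre we impose

$$
r=f=V'=\phi'=0,\qquad r'=V=1,\qquad f'=b\ge0,\qquad \phi=\phi_c\ge0,\qquad p=p_c\ge0. \tag{11}
$$

The value $p_c=0$ means that there is no fluid, and $\phi_c=0$ that there is no complex scalar. If $\phi_c>0$, we take $\omega\ge\omega_0:=(\mu^2+\chi\phi_c^2)^{1/2}$.

### C. Equation of state

We assume that $\rho(p)$ is continuous for $p\ge0$ and smooth for $p>0$, with $\rho(0)\ge0$ and $c^2:=dp/d\rho\in(0,1]$. In particular $\rho\ge p$. The TOV equation $p'=-(\rho+p)v$ integrates to

$$
\int_p^{p_c}\frac{d\tilde p}{\rho(\tilde p)+\tilde p}=\ln V. \tag{12}
$$

We call the equation of state *admissible* if it is of one of two types.

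* **Type I.** The integral converges at $p=0$. The fluid then ends at a value $V=V_*$, and $\rho=p=0$ for $V>V_*$. The MIT bag $p=(\rho-4\mathcal B)/3$ is of this type.
* **Type II.** $p=c^2\rho$ with constant $c^2<1/2$. Then $\rho=\rho_cV^{-1-1/c^2}$, and the fluid has no surface.

In both cases $\rho$ and $p$ are non-increasing functions of $V$, and $\rho=O(V^{-3-\delta})$ for some $\delta\in(0,1]$.

### D. Centre, junction and boundary conditions

Near the centre use $r$ as the variable, with $f=rF$ and $N=1+r^2-2r^2m$. The equations become

$$
(r^3m)_r=\tfrac12r^2\rho_{\rm tot},\qquad (\ln V)_r=\frac{r(1+m+p_r/2)}{N},\qquad (r^4F_r)_r=r^4A_1,\qquad (r^2\phi_r)_r=r^2A_2,
$$

where $A_1,A_2$ are smooth in $(r,m,V,F,F_r,\phi,\phi_r)$. Here a subscript $r$ denotes a derivative, except in $p_r$.

Integration from $r=0$ gains a factor $r$ in every equation but the first. The right side of the first contains $m$ only through $r^2m$. The integral equations are therefore a contraction on a short interval, in a supremum norm that gives $m$ a small weight. So (11) determines a unique local solution, depending smoothly on $(b,\omega)$. By the standard regularity of such Fuchsian systems [17], $m,V,F,\phi$ are smooth in $r^2$.

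At the stellar surface we require $r,V,f,\phi$ to be $C^1$, so there is no surface layer. The density may jump there. Lemma 1 gives $V'>0$, so $V$ can serve as the independent variable near the surface. The right sides are then bounded in that variable and smooth in the unknowns. Uniqueness and continuous dependence therefore persist across the surface.

**Definition.** A *non-singular star of amplitude $\lambda$* is a solution on $0\le s<\infty$ with data (11), with $r'>0$ and $V'>0$ for $s>0$, and with $r\to\infty$ and

$$
N,\ \frac{V^2}{\kappa^2}=r^2+1-\lambda^2-\frac{2M}r+O(r^{-1-\delta}),\qquad f=\lambda+O(r^{-2}),\quad f'=O(r^{-2}),\quad \phi,\phi'=O(r^{-3}) \tag{13}
$$

for some constants $M$ and $\kappa>0$.

Such a spacetime has no horizon, has bounded curvature, and has the conformal boundary of global AdS. It is geodesically complete, because its static slices are complete and $V\ge1$.

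### E. Estimates for the shooting problem

Fix $\lambda>0$. Let $(0,\tau)$ be the largest interval on which the solution exists and

$$
r'>0,\qquad f<\lambda+1,\qquad\text{and, if }\phi_c>0,\quad \phi>0>\phi'. \tag{14}
$$

**Lemma 1.** *If $\tau<\infty$, the solution extends beyond $\tau$. For finite $s\in(0,\tau]$ we have $v>0$ and $N\le1+r^2$, and $f'>0$ if $b>0$.*

*Proof.* Equations (5) and (8) give

$$
\big[P(v+\tfrac12\phi\phi')\big]'=P\Big[3+\frac{\rho+3p}2+\frac{\phi'^2}2+\frac{\omega^2\phi^2}{2V^2}+\frac{\chi\phi^4}4\Big]\ge3P.
$$

Since $\phi\phi'\le0$,

$$
Pv\ge3\int_0^sP>0. \tag{15}
$$

The bound on $N$ follows from (10) and $\rho_{\rm tot}\ge0$. The sign of $f'$ follows from (7).

By (5), $v'+v^2$ is bounded above, so $v$ is bounded on $(0,\tau)$. If $0<\tau<\infty$, then $r$ and $V$ lie between positive constants on $[\tau/2,\tau)$, and $f,\phi$ are bounded. Equations (5)–(8) then bound the first derivatives, so the solution extends. ∎

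**Lemma 2.** *There are constants $K$ and $b_1$, independent of $b$ and $\omega$, such that $V\le K$ and $h\le K/s$ for $0<s\le\min(1,\tau)$, and $\tau\le1$ whenever $b\ge b_1$.*

*Proof.* Add $\phi_c$ times (8) to (5). The terms containing $\omega$ combine to $P\omega^2\phi(\phi-\phi_c)/V^2\le0$. Hence

$$
[P(v+\phi_c\phi')]'\le C_1P,\qquad C_1=3+\tfrac12(\rho_c+3p_c)+\omega_0^2\phi_c^2 .
$$

As $P$ increases, $v+\phi_c\phi'\le C_1s$. So $V\le K:=\exp(\phi_c^2+C_1/2)$.

By (10), $r'/V$ is non-increasing. Therefore $r'\le K$ and $r\ge sr'/K$. This gives $h\le K/s$, and in turn $\int_0^sr\ge sr/(K+1)$.

Now let $b>0$. From (6) and $N\le1+r^2$ we get $(Pr')'\le Vr(2+4r^2)$. With (7) this yields

$$
[P(rf'-r'f)]'\ge-4Prf .
$$

Since $Prf$ increases, $(\ln(f/r))'\ge-4s$. Thus $f\ge e^{-2}br$ for $s\le\min(1,\tau)$. Using (7) and $P\le K^2sr$,

$$
f'=\frac2P\int_0^sVf\ge\frac{2e^{-2}b}{K^2(K+1)} .
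$$

For large $b$ this is incompatible with $f<\lambda+1$ on $(0,1)$. ∎

**Lemma 3.** *If $\tau=\infty$, the solution is a non-singular star of amplitude $\lambda_\infty=\lim f$.*

*Proof.* In this proof $C$ denotes positive constants that may depend on the solution. Both $v$ and $h$ are bounded for $s\ge1$. Hence $\int_{s-1}^sP\ge P/C$ and $\int_{s-1}^sV\ge V/C$ for $s\ge2$. By (15), $v\ge1/C$ there. So $V$ and $P$ grow exponentially, and $\rho,p\to0$.

If $\phi_c>0$, then eventually $Q\ge\mu^2/2$. So $P\phi'$ is negative and increasing, and $\int^\infty P\phi<\infty$. It follows that $\phi\to0$ and $\phi,\phi'=O(1/P)$.

If $b>0$, (7) gives $f'\ge1/(Cr^2)$. Since $f$ is bounded, $r\to\infty$. If $b=0$, (6) gives $rr'\ge1/C$ eventually, and again $r\to\infty$.

Put $k=2h+v=P'/P$. Equations (5) and (6) now give $v'+kv\to3$ and $h'+kh\to3$. Thus $k'+k^2\to9$. Since $k>0$, we get $k\to3$, and then $h,v\to1$. In particular $r,V=e^{s+o(s)}$ and $\int_0^sV=O(V)$.

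Subtracting (6) from (5) gives $[P(v-h)]'=O(V)$. So $v-h=O(r^{-2})$, and $V/r$ has a positive limit. By (7), $f'$ and $\lambda_\infty-f$ are $O(r^{-2})$. Equations (10) become

$$
\frac{d(rN)}{dr}=3r^2+1-\lambda_\infty^2+O(r^{-1-\delta}),\qquad \frac{d}{dr}\ln\frac V{r'}=O(r^{-4-\delta}).
$$

Integration gives (13). ∎

We record the outcome of each shot in the map

$$
H=(H_1,H_2)=\Big(f+\frac{\lambda+1}{1+r'},\ \ \phi+\phi'\max(p_\Phi,0)\Big)\Big|_{s=\tau}. \tag{16}
$$

For $\tau=\infty$ this means the limit, which is $(\lambda_\infty,0)$.

**Lemma 4.** *$H$ is continuous in $b\ge0$ if $\phi_c=0$, and in $(b,\omega)\in[0,\infty)\times[\omega_0,\infty)$ if $\phi_c>0$.*

*Proof.* *Case $\tau=0$.* If $\phi_c=0$ or $\omega>\omega_0$, then (14) holds on an initial interval, uniformly for nearby parameters. So this case requires $\omega=\omega_0$. There $V''(0)>0$ and $Q=\omega_0^2V''(0)s^2+O(s^4)$, so $\phi'(\varepsilon)>0$ for every small $\varepsilon>0$. Nearby parameters then have $\tau<\varepsilon$, which gives continuity.

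*Case $0<\tau<\infty$.* It suffices to show that one inequality in (14) is strictly reversed just after $\tau$. Then $\tau$, and hence $H$, is continuous.

* If $f(\tau)=\lambda+1$, then $f'(\tau)>0$.
* If $r'(\tau)=0$, then (9) excludes $b=\phi_c=0$. So $\rho_{\rm tot}+p_r>0$ near $\tau$, and $r'/V$ strictly decreases.
* If $\phi(\tau)=0$, then $\phi'(\tau)<0$ by uniqueness for (8).
* If $\phi'(\tau)=0$, then $\phi(\tau)>0$ and $Q'(\tau)=2\omega^2v/V^2>0$. If $Q(\tau)\le0$, then $P\phi'$ would decrease to zero just before $\tau$, contradicting $\phi'<0$. Hence $\phi''(\tau)>0$.

*Case $\tau=\infty$.* Fix a small $\varepsilon>0$. Choose $s_0$, beyond the surface if there is one, at which $h>1/2$, $\omega^2/V^2<\mu^2$, and

$$\rho,\quad \phi,\quad |\phi'|,\quad f',\quad |\lambda_\infty-f|,\quad (\lambda+1)/r$$

are all less than $\varepsilon$. Nearby solutions have $\tau>s_0$ and satisfy the same inequalities at $s_0$.

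For such a solution, $\rho$, $\phi$ and $P|\phi'|$ do not increase on $[s_0,\tau)$. As long as $h\ge1/2$, we have $r\ge r(s_0)e^{(s-s_0)/2}$ and $f''+f'\le2(\lambda+1)/r^2$. Integrating,

$$
f'(s)+f(s)-f(s_0)\le3\varepsilon .
$$

So $\rho_{\rm tot}\le1$, and (10) gives $r\,d(h^2)/dr\ge2-3h^2$. Hence $h$ cannot fall to $1/2$, and these bounds hold up to $\tau$. They place $H$ within $O(\varepsilon)$ of $(\lambda_\infty,0)$. ∎

## III. Axion stars without the complex scalar field

In this section $\phi\equiv0$.

### A. Existence

**Theorem 2.** *For every admissible equation of state, every $p_c\ge0$ and every $\lambda>0$, there is a non-singular star of amplitude $\lambda$ and central pressure $p_c$.*

*Proof.* For $b=0$ we have $f\equiv0$, and (9) excludes $r'=0$. So $\tau=\infty$ and $H_1=0$. Whenever $\tau<\infty$, and in particular for $b=b_1$, we have $H_1\ge\lambda+1$. By Lemma 4 some $b\in(0,b_1)$ has $H_1=\lambda$. For this value $\tau=\infty$, and Lemma 3 applies. ∎

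### B. Energy and causality conditions

By (4), $\rho_{\rm tot}\ge|p_r|$, $\rho_{\rm tot}\ge|p_t|$ and $\rho_{\rm tot}+p_r+2p_t=\rho+3p\ge0$. The matter therefore satisfies the null, weak, dominant and strong energy conditions everywhere, for every $\lambda$. The fluid is causal by assumption, and the TOV equation holds with no extra force.

### C. Adiabatic index and radial stability

Assume that the fluid is of type I, with surface at $s=s_*$, or is absent. Put $q=\rho+p$.

We consider spherical perturbations proportional to $e^{i\sigma t}$, keeping the metric diagonal and $r$ as the radial coordinate. By (11), $t$ is proper time at the centre. Write

$$\delta\psi_I=u\,n_I,\qquad \delta\ln\sqrt{g_{rr}}=a,\qquad \delta\ln V=\nu,\qquad \delta p=q\eta,$$

and let $\zeta$ be the proper radial displacement of the fluid. Primes refer to the background arclength. The variations of $h$, $v$ and $f'$ are $-ah$, $\nu'-av$ and $j:=u'-af'$.

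The $tr$ Einstein equation, the constraint (9), particle conservation, the Euler equation and the axion wave equation give, in this order,

$$
\begin{aligned}
2ha&=f'u-q\zeta,\\
2h\nu'&=2(h^2+2hv)a+f'j-2fu/r^2+q\eta,\\
\eta&=v\zeta-c^2\big[(r^2\zeta)'/r^2+a\big],\\
\sigma^2\zeta/V^2&=\eta'+\nu',\\
-\sigma^2u/V^2&=(Pj)'/P-2(u+af)/r^2+f'\nu' .
\end{aligned} \tag{17}
$$

A *radial mode* is a solution with $(u,\zeta)\ne0$ that obeys the following boundary conditions. It is regular at the centre, so $u,\zeta=O(s)$. At the surface, $u$ and $j$ are continuous, $\zeta$ is $C^1$ from inside, and the Lagrangian pressure change $q(\eta-v\zeta)$ vanishes. At infinity $u,u'=O(r^{-3})$, so that $\lambda$ is held fixed.

Define

$$
J(V)=\frac4{V^2}\int_V^{V_*}q\,\tilde V\,d\tilde V,\qquad \sigma_0^2=3+p_c-\tfrac12J(1), \tag{18}
$$

with $J=0$ outside the fluid. By (12), these depend only on the equation of state and $p_c$.

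**Theorem 3.** *Suppose that the adiabatic index $\Gamma=qc^2/p$ satisfies $\Gamma\ge J/(3p)$ throughout the fluid. Then, for every $\lambda>0$, every radial mode of every non-singular star of amplitude $\lambda$ has real $\sigma^2$, and*

$$\sigma^2\ge\sigma_0^2.$$

Integration by parts gives $J=4p+8V^{-2}\int_V^{V_*}p\,\tilde V\,d\tilde V$. The hypothesis is thus a relativistic strengthening of $\Gamma\ge4/3$.

*Proof.* **Step 1: the energy identity.** The third equation of (17) and $q'=-(1+c^{-2})qv$ give

$$(Pq\zeta)'=-Pq(\eta/c^2+a).$$

Multiply the fourth equation by $Pq\bar\zeta$ and the fifth by $-P\bar u$, add, and integrate by parts. By the first equation, the terms in $\nu'$ combine to $-2Ph\bar a\nu'$. The second equation eliminates them. The result is

$$
\sigma^2\int_0^\infty\frac P{V^2}(u^2+q\zeta^2)\,ds=Pqv\zeta^2\big|_{s_*^-}+\int_0^\infty\mathcal I\,ds, \tag{19}
$$

$$
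\mathcal I=P\Big[j^2+\frac{2u^2+4fua}{r^2}-2(h^2+2hv)a^2+\frac{q\eta^2}{c^2}\Big].
$$

Here and below, a product of two amplitudes means the real part of their Hermitian product. In particular $\sigma^2$ is real.

**Step 2: a change of variables.** Put

$$
\alpha=\frac{f'^2}{2h},\quad \beta=\frac q{2h},\quad Z=\frac Vh,\quad w=PZ^2,\quad y=f''+hf',\quad T=3+p-v^2 .
$$

The background equations give

$$
h'=h(v-h-\alpha-\beta),\qquad v'=T+h\beta-2hv,\qquad 2f/r^2=y+(h+v)f'.
$$

Hence $Z'/Z=h+\alpha+\beta$ and $w'/w=4h+v+2\alpha+2\beta$, and

$$
\begin{aligned}
(wf'y)'/w&=y^2+2f'^2/r^2+2(\alpha+\beta)f'y-f'^2(T-h\alpha),\\
(wqv)'/w&=q\big[T+h\beta-v^2/c^2+2v(h+\alpha+\beta)\big].
\end{aligned} \tag{20}
$$

Since $f'>0$, we can describe the axion perturbation as a second displacement. Define $X$ and $Y$ by $u=-f'ZX$ and $\zeta=ZY$, and put

$$
D_1=X'+\beta(X-Y),\qquad D_2=Y'+3hY+\alpha(Y-X).
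$$

Then

$$
a=-Z(\alpha X+\beta Y),\qquad j=-Z(f'D_1+yX),\qquad \eta=Z(vY-c^2D_2).
$$

The expression

$$\mathcal I/w-f'^2D_1^2-qc^2D_2^2-(wf'yX^2-wqvY^2)'/w$$

contains no derivatives of $X$ or $Y$. By (20) and $\beta f'^2=\alpha q$, its coefficients are

$$
\begin{aligned}
X^2:&\quad 2\beta f'y+y^2+\frac{2f'^2}{r^2}+2\alpha f'[y+(h+v)f']-\alpha(h+2v)f'^2-\frac{(wf'y)'}w=f'^2T,\\
XY:&\quad -2\beta f'y+2\beta f'[y+(h+v)f']-2\alpha q(h+2v)+2\alpha qv=0,\\
Y^2:&\quad -\beta q(h+2v)-2qv(3h+\alpha)+\frac{qv^2}{c^2}+\frac{(wqv)'}w=q(T-4hv).
\end{aligned}
$$

The term $wf'yX^2=Pyu^2/f'$ is continuous at the surface and vanishes at the centre and at infinity. The term $-wqvY^2$ cancels the surface term in (19). Thus

$$
\sigma^2\!\int\frac w{V^2}(f'^2X^2+qY^2)=\int w\Big\{f'^2\big(D_1^2+TX^2\big)+q\big[c^2D_2^2+(T-4hv)Y^2\big]\Big\}. \tag{21}
$$

**Step 3: the lower bound.** The hypothesis is $0\le J\le3qc^2$. Completing a square and using $2Y(Y-X)\ge Y^2-X^2$, we get

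$$
qc^2D_2^2\ \ge\ 2JhYD_2-3Jh^2Y^2\ \ge\ Jh(Y^2)'+Jh(3h+\alpha)Y^2-Jh\alpha X^2 .
$$

By (18), $J'=-2vJ-4qv$. So $(wJh)'/w=-4qhv+Jh(3h+\alpha+\beta)$, and

$$
qc^2D_2^2\ \ge\ \frac{(wJhY^2)'}w+4qhvY^2-\frac J2\,(f'^2X^2+qY^2).
$$

The quantity $wJhY^2$ vanishes at the centre and at the surface. The right side of (21) is therefore at least

$$\int w\,(T-\tfrac12J)(f'^2X^2+qY^2).$$

Finally, (5) and the TOV equation give

$$
\big[V^2(T-\tfrac12J)\big]'=4hV'^2\ge0. \tag{22}
$$

The bracket is continuous and equals $\sigma_0^2$ at the centre. So $T-J/2\ge\sigma_0^2/V^2$, and (21) gives $\sigma^2\ge\sigma_0^2$. ∎

### D. Quark–axion stars with the MIT bag equation of state

**Corollary.** *Let $p=(\rho-4\mathcal B)/3$ and $0<p_c\le3\mathcal B$. For every $\lambda>0$, all radial modes satisfy*

$$
\sigma^2\ \ge\ 3-3p_c-4\mathcal B+4\sqrt{\mathcal B(\mathcal B+p_c)}\ \ge\ 3-5\mathcal B. \tag{23}
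$$

*In particular, these stars are radially stable if $\mathcal B<3/5$.*

*Proof.* Here $c^2=1/3$, $q=4(p_c+\mathcal B)V^{-4}$ and $V_*^4=1+p_c/\mathcal B$. So $J=2q(1-V^2/V_*^2)$. The hypothesis $J\le q$ of Theorem 3 holds exactly when $V_*^2\le2$, that is, when $p_c\le3\mathcal B$. The middle expression in (23) is $\sigma_0^2$. It decreases with $p_c$ and equals $3-5\mathcal B$ at $p_c=3\mathcal B$. ∎

With units restored, the condition is $8\pi G\mathcal Bl^2<3/5$. Reference [1] quotes radii in kilometres and takes $l=1$ and $60\le\mathcal B\le80$. If $\mathcal B$ is read in the customary units of MeV fm$^{-3}$, then $8\pi G\mathcal Bl^2<3\times10^{-3}$, well inside this range.

### E. The pure axion soliton

**Theorem 4.** *For $p_c=0$ and each $\lambda>0$ there is exactly one non-singular star of amplitude $\lambda$. Its radial modes satisfy $\sigma^2\ge3$.*

*Proof.* By Theorems 2 and 3, only uniqueness remains. With $z=rf_r$ and $E=1+3r^2-f^2$, the equations reduce to

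$$
(rN)_r=E-\tfrac12Nz^2,\qquad rNz_r=2f-Ez. \tag{24}
$$

Let $b>0$ and $u=\partial_bf$ at fixed $r$. Differentiate the first equation in $b$, multiply by $V/\sqrt N$, and integrate from the centre using (7) and (10). This gives $\partial_bN=-Nzu$, which is the first equation of (17). Hence $u$ solves the axion and metric equations in (17), with $q=\sigma=0$. Explicitly,

$$
(Pu')'=V(2+4fz-Ez^2)\,u. \tag{25}
$$

Near the centre $u\sim r$. If $u$ had a zero, Steps 1 and 2 above, applied up to that zero, would give $\int wf'^2(X'^2+TX^2)=0$. This is impossible, because $T>0$ by (22). So $\partial_bf>0$ and $\partial_bN<0$ wherever $N>0$.

Suppose that $b_2>0$ gives a non-singular star. Fix a bounded interval of $r$ and decrease $b$ from $b_2$. On that interval $0\le f\le f(\cdot\,;b_2)$ and $N(\cdot\,;b_2)\le N\le1+r^2$. Also $z$ stays bounded, because its equation in (24) is linear. The solution therefore continues to exist there. As the interval is arbitrary, Lemma 3 shows that every $b\in(0,b_2]$ gives a non-singular star, of some amplitude $\lambda(b)$.

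For each such $b$, the bracket in (25) is bounded, $P\asymp e^{3s}$ and $V\asymp e^s$. So (25) has one solution tending to 1 and one with $u,u'=O(r^{-3})$. Our $u$ is not a multiple of the second, since Theorem 3 excludes $\sigma=0$. Hence $u$ has a positive limit. By Fatou's lemma,

$$\lambda(b_2)-\lambda(b)\ge\int_b^{b_2}u(\infty;\tilde b)\,d\tilde b>0\qquad(0<b<b_2).$$

Distinct values of $b$ therefore give distinct amplitudes. ∎

## IV. Axion stars with the complex scalar field

### A. Existence

We must now choose $b$ and $\omega$ together, so that $f\to\lambda$ and $\phi\to0$. We first bound the frequency.

**Lemma 5.** *Let $\phi_c>0$. There is $\omega_1>K\omega_0$ such that $\tau\le1$ for $\omega=\omega_1$ and all $b\ge0$.*

*Proof.* Suppose that $\tau>1$. Then $\xi=-V\phi'/\phi$ is finite and positive on $[\frac12,1]$. By (8) and Lemma 2,

$$
\xi'=\frac{\xi^2}V-2h\xi-VQ\ \ge\ \frac{\xi^2+\omega^2}K-4K\xi-K\omega_0^2\ \ge\ \frac{\xi^2+\omega^2}{2K},
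$$

provided that $\omega^2\ge16K^4+2K^2\omega_0^2$. So $\arctan(\xi/\omega)$ increases by at least $\omega/(4K)$ on this interval. This is impossible if also $\omega>2\pi K$. ∎

**Theorem 5.** *Take any admissible equation of state and any*

$$\lambda>0,\qquad p_c\ge0,\qquad \phi_c>0,\qquad \mu>0,\qquad \chi\ge0.$$

*There are a frequency $\omega>\omega_0$ and a non-singular star of amplitude $\lambda$ with central pressure $p_c$ and $\phi(0)=\phi_c$. The profile $\phi$ is positive and strictly decreasing.*

*Proof.* Consider $H$ on the rectangle $[0,b_1]\times[\omega_0,\omega_1]$. When $\tau$ is finite, (16) gives:

* if $\phi(\tau)=0$, then $H_2=\frac12\phi'(\tau)^3<0$;
* if $\phi'(\tau)=0$, then $H_2=\phi(\tau)>0$;
* if $f(\tau)=\lambda+1$ or $r'(\tau)=0$, then $H_1\ge\lambda+1$.

So $H$ avoids the ray $L_-=\{H_1\le\lambda,\ H_2=0\}$ whenever $\tau<\infty$. This covers the side $\omega=\omega_0$, where $\tau=0$. By Lemmas 2 and 5 it also covers the sides $b=b_1$ and $\omega=\omega_1$.

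On the side $b=0$ we have $f\equiv0$. If $r'(\tau)=0$ there, (9) forces $p_\Phi<0$, so $H_2=\phi(\tau)>0$. Hence on this side $H_2=0$ only if $\tau=\infty$, and then $H_1=0$. So $H$ avoids the ray $L_+=\{H_1\ge\lambda,\ H_2=0\}$ on this side.

At the corner $(0,\omega_0)$ we have $H_2=\phi_c>0$. At the corner $(0,\omega_1)$ we have $\tau\le1$ and $\omega_1/V>\omega_0$ on $[0,\tau]$. Thus $Q<0$ and $p_\Phi>0$ on $[0,\tau]$, which excludes $\phi'(\tau)=0$ and $r'(\tau)=0$. So $\phi(\tau)=0$ and $H_2<0$.

Suppose that $H$ omits the point $(\lambda,0)$. By Lemma 4, $H-(\lambda,0)$ then has a continuous polar angle $\vartheta$ on the rectangle. Choose $\vartheta\in(0,\pi)$ at the first corner. Along the side $b=0$, $H$ avoids $L_+$, so $\vartheta\in(\pi,2\pi)$ at the second corner. Along the other three sides, $H$ avoids $L_-$, so $\vartheta\in(-\pi,0)$ at that same corner. This is a contradiction.

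Hence $H=(\lambda,0)$ for some $(b,\omega)$. This point lies on $L_-$, so $\tau=\infty$. Lemma 3 and (14) complete the proof. ∎

### B. Energy conditions and equilibrium

Since $U\ge0$, (4) again gives $\rho_{\rm tot}\ge|p_r|$ and $\rho_{\rm tot}\ge|p_t|$. The null, weak and dominant energy conditions hold everywhere. The strong condition holds at those points where $\rho+3p+2\omega^2\phi^2/V^2\ge2U$. The fluid is causal and satisfies the TOV equation with no extra force.

## V. Conclusions

The two-axion configuration of [1] cannot be realised in spherical symmetry. Three axions is the minimal number, and with three there is no upper limit on the amplitude.

For axion stars without the complex scalar field:

* **Existence.** Every axion amplitude and every central pressure is realised by a geodesically complete star of bounded curvature.
* **Energy conditions.** All four hold everywhere.
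* **Stability.** Theorem 3 bounds the radial frequencies from below using only the equation of state and $p_c$. Bag stars with $p_c\le3\mathcal B$ and $40\pi G\mathcal B<|\Lambda|$ are radially stable for every $\lambda$.
* **Uniqueness.** Without fluid, each amplitude gives exactly one solution, and it is radially stable.

For axion stars with the complex scalar field:

* **Existence.** A nodeless solution exists for all $\lambda,\phi_c,\mu>0$ and all $p_c,\chi\ge0$.
* **Energy conditions.** The null, weak and dominant conditions hold everywhere.

The solutions are not given in closed form. The stability results concern linear radial modes, and $\sigma_0^2$ can be positive only if $8\pi Gp_c<|\Lambda|$. We have not treated non-radial or nonlinear stability, stability with the complex scalar, or uniqueness when the fluid or the complex scalar is present.
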